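\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dec}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Adversarial Adjacency Sketches:\\ A Characterization for All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adjacency sketch gives the vertices of a graph short random labels, from which the adjacency of any two vertices can be decided with good probability. Naor and Pekel introduced sketches that are resilient to an adversary who reads labels adaptively and then picks two unread vertices. They determined the label size for graphs of bounded degree.

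We characterize the label size for all graphs and all families of graphs. Define the \emph{dispersion} $\kappa$ of a graph as the largest $k$ for which there are $2^{k^2}$ vertices whose neighborhoods pairwise differ in at least $k$ vertices. Every graph needs resilient labels of $\Omega(\kappa)$ bits and has resilient labels of $O(\kappa^2)$ bits, and both bounds are attained. For every graph in a family with constant-size ordinary sketches, the optimal size is $\Theta(\kappa)$. For an arbitrary family, it is determined up to a square by $\kappa$ and the ordinary sketch size. It follows that a hereditary family has constant-size resilient sketches exactly when it has structurally bounded degree, and that every other hereditary family needs $\Omega(\sqrt{\log n})$ bits.

The lower bound comes from a single polynomial-time attack. It knows neither the encoder nor the decoder and succeeds against every fixed labeling, so cryptography cannot circumvent it.
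\end{abstract}

\section{Introduction}

We study which graphs can be represented by short labels in the presence of an adversary. In an implicit representation~\cite{KNR92}, every vertex holds a label, and a decoder decides from two labels whether the vertices are adjacent. If the labels are random and the decoder may err with small probability, the representation is called an adjacency sketch~\cite{FK09,Har20,HWZ}. Many families have sketches whose size does not depend on the number $n$ of vertices. Examples are the graphs of bounded arboricity, the induced subgraphs of hypercubes, and the families of structurally bounded expansion~\cite{HWZ,EHK}. The central problem of the area is to understand which families have short sketches. For hereditary families and constant size, this is equivalent to understanding constant-cost randomized communication~\cite{HWZ}, and the first proposed characterization was refuted in~\cite{HHH}.

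The guarantee of a sketch applies to a pair of vertices that is chosen independently of the labels. Naor and Pekel~\cite{NP} removed this assumption, following adversarial models for other sketches and for Bloom filters~\cite{MNS,NY}. Their adversary reads labels adaptively and then tries to name two unread vertices on which the decoder errs. They showed that $O(d)$ bits suffice for graphs of maximum degree $d$, and that $\Omega(d)$ bits are needed when there are $2^{O(d^2)}$ vertices of degree $d$ at pairwise distance at least three. They also obtained $O(\sqrt{\log n})$ bits for bounded arboricity and $\Theta(\sqrt{\log n})$ bits for the hypercube. To our knowledge these are the best previous results in the model. They do not determine the label size of a general graph, or say which families have resilient sketches of constant size.

Our main contribution is a characterization that applies to every graph and every family. The extra cost of resilience is governed by one combinatorial parameter, which measures how many vertices have substantially different neighborhoods. The characterization is tight up to a constant factor for all families with constant-size ordinary sketches, and up to a square in general.

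\subsection{Definitions and Notations}

Graphs are finite and simple, logarithms are in base 2, and $[n]=\{1,\ldots,n\}$. For a graph $G$ on a vertex set $V$, we write $M(x,y)\in\{0,1\}$ for its adjacency matrix and $N(x)$ for the neighborhood of $x$. For a family $\F$ of graphs, $\F_n$ is the set of its $n$-vertex members. A family is \emph{hereditary} if it is closed under taking induced subgraphs.

\begin{definition}[Adjacency Sketch]
A sketch of size $s\ge1$ for $\F$ consists of one decoder $\dec\colon\{0,1\}^s\times\{0,1\}^s\to\{0,1\}$ and, for each $G\in\F$, a distribution over labelings $\ell\colon V\to\{0,1\}^s$. An ordered pair $(x,y)$ of distinct vertices is \emph{faulty} if $\dec(\ell(x),\ell(y))\ne M(x,y)$. The sketch has \emph{error} $\varepsilon$ if each fixed pair is faulty with probability at most $\varepsilon$. It is \emph{one-sided} if edges are never faulty.
\end{definition}

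\begin{definition}[Resilience~\cite{NP}]
An adversary chooses $G\in\F$, and a labeling of $G$ is drawn. The adversary adaptively queries the labels of as many vertices as it likes, and then outputs an ordered pair of distinct vertices, neither of which it has queried. The sketch has \emph{probability of forgery} $\varepsilon$ if every adversary outputs a faulty pair with probability at most $\varepsilon$.
\end{definition}

Let $c(\F)$ be the least size of a sketch with error $1/3$, and let $R(\F)$ be the least size of a sketch with probability of forgery $1/3$. Let $c_1(\F)$ and $R_1(\F)$ be the same quantities for one-sided sketches. Clearly $c\le R\le R_1$ and $c\le c_1\le R_1$. We write $R(G)$ for $R(\{G\})$, and similarly for the others; in this case the decoder may depend on $G$. Independent repetition reduces the error of a sketch to $\varepsilon$ at the cost of a factor $O(\log(1/\varepsilon))$ in size, and it preserves one-sidedness.

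\begin{definition}[Dispersion]
Let $\delta(x,x')=|N(x)\sd N(x')|$. A set of vertices is \emph{$r$-separated} if $\delta(x,x')\ge r$ for all distinct $x,x'$ in it. The \emph{dispersion} $\kappa(G)$ is the largest integer $k\geq 1$ such that $G$ has a $k$-separated set of at least $2^{k^2}$ vertices. If there is no such $k$, we set $\kappa(G)=1$. For a family, $\kappa(\F)=\sup_{G\in\F}\kappa(G)$.
\end{definition}

A graph with $n\geq 2$ vertices and maximum degree $d\ge1$ has $\kappa\le\min\{2d,\sqrt{\log n}\}$. Dense graphs may have small dispersion as well. For instance, complete bipartite graphs have dispersion 1.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
The following bounds hold with absolute constants.
\begin{enumerate}
\item For every family $\F$, with $\kappa=\kappa(\F)$ and $c=c(\F)$,
$$\Omega(c+\kappa)\le R(\F)\le O\left(\min\{c^{3/2}\kappa,\ c\kappa+\kappa^2\}\right).$$
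\item For every family $\F$, with $\kappa=\kappa(\F)$ and $c_1=c_1(\F)$,
$$\Omega(c_1+\kappa)\le R_1(\F)\le O(c_1^2\kappa).$$
\item For every graph $G$,
$$\Omega(\kappa(G))\le R(G)\le O(\kappa(G)^2).$$
\end{enumerate}
\end{theorem}

Thus $R$ always lies between $c+\kappa$ and its square, up to constant factors. If $\F$ has ordinary sketches of constant size, then $R(\F_n)=\Theta(\kappa(\F_n))$, and even $R(G)=\Theta(\kappa(G))$ for each individual $G\in\F$. So the lower bound in part 3 is attained. The upper bound is attained too (Claim~\ref{clm:rigid}).

\paragraph{Upper Bound:}
In Section~\ref{sec:upper} we show that a graph of dispersion $\kappa$ is determined by the neighborhoods of $2^{O(\kappa^2)}$ special vertices, together with a set of corrections of maximum degree $O(\kappa)$. Adjacency to the special vertices can be sketched with private randomness, about which queries to other vertices reveal nothing. The corrections can be sketched because their degree is small. A qualitative version of this structure is due to Gajarsk\'y et al.~\cite{GHLOR}. We need a sharp version, in which the degree of the corrections does not grow with the number of special vertices.

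\paragraph{Lower Bound:}
In Section~\ref{sec:lower} we give one attack that works against all schemes.

\begin{theorem}\label{thm:attack}
There are a constant $C$ and a randomized polynomial-time adversary with the following property. Its input is an integer $s\ge1$, a number $\alpha\in(0,1/2)$, and a graph $G$ with $\kappa(G)\ge Cs/\alpha^4$. It makes $2^{O(s^2/\alpha^2)}$ queries. For every decoder and every fixed labeling $\ell\colon V\to\{0,1\}^s$, it outputs a faulty pair with probability at least $1/2-\alpha$. A variant of it succeeds with probability at least $1-\alpha$ whenever no edge is faulty.
\end{theorem}

Vertices of degree $d$ at pairwise distance at least three are $2d$-separated, so Theorem~\ref{thm:attack} contains the $\Omega(d)$ bound of~\cite{NP}. The attack in~\cite{NP} is based on learning adaptively changing distributions~\cite{NR}. It needs to know the scheme, and it computes conditional distributions of labels with no bound on its running time. Our adversary only compares labels for equality. It keeps for each vertex a short history of observations, and pairs up vertices that have the same history but need opposite answers on the next query. A multiplicative-weights potential~\cite{LW} shows that short labels cannot keep such pairs apart for long. As in~\cite{NP}, the quantity $2^{s^2}$ arises from a pigeonhole argument in the spirit of Babai and Kimmel~\cite{BK}.

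\paragraph{Hereditary Families:}
A family has \emph{structurally bounded degree} if there is a $k$ for which every member can be turned into a graph of maximum degree at most $k$ as follows. Partition the vertices into at most $k$ parts, and complement the edges inside some parts and between some pairs of parts.

\begin{theorem}\label{thm:hereditary}
Let $\F$ be hereditary. If $\F$ has structurally bounded degree, then $R(\F_n)=O(1)$. Otherwise
$$\Omega\left(c(\F_n)+\sqrt{\log n}\right)\le R(\F_n)\le O\left(c(\F_n)\sqrt{\log n}\right).$$
In particular, if $c(\F)<\infty$ then $R(\F_n)$ is $\Theta(1)$ in the first case and $\Theta(\sqrt{\log n})$ in the second. If $c_1(\F)<\infty$, the same two answers hold for $R_1(\F_n)$.
\end{theorem}

This settles the adversarial version of the problem of characterizing the hereditary families with constant-size sketches. Section~\ref{sec:consequences} also addresses two questions from~\cite{NP}. One asks for a general way to make distance sketches resilient. We observe that a known simulation from communication complexity does this with a factor $O(\sqrt{\log n})$, show that this factor is needed, and find the optimal size for each graph in a family of bounded expansion. The other asks whether there are ``rigid'' graphs of degree $d=\Theta(\log n)$ that need $\Omega(d)$ bits. There are, by a counting argument.

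\subsection{A Discussion of the Model}\label{sec:model}

\paragraph{One-sided and two-sided error:}
The main definition in~\cite{NP} is the one-sided one. We treat both versions. For two-sided error, the success probability $1/2$ in Theorem~\ref{thm:attack} is best possible, since independent random one-bit labels give probability of forgery $1/2$.

\paragraph{Efficient adversaries:}
One-way functions make Bloom filters resilient to efficient adversaries at little cost~\cite{NY}. Theorem~\ref{thm:attack} rules out a similar improvement here, for adversaries running in time polynomial in the number of vertices. Our upper bounds hold against unbounded adversaries. We make no claim about the running time of their encoders.

\paragraph{A stronger guarantee:}
Call a sketch \emph{$\varepsilon$-safe} if every pair $(x,y)$ is faulty with probability at most $\varepsilon$ even after conditioning on any possible values of the labels of all other vertices. An $\varepsilon$-safe sketch has probability of forgery at most $\varepsilon$. Indeed, the event that the adversary outputs $(x,y)$ depends only on its coins and on the labels outside $\{x,y\}$, and we can sum over these disjoint events. All our resilient sketches are safe.

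The definition makes sense for sketches of any function of ordered pairs, and we use two immediate facts about it. First, if different vertices use independent randomness, then a sketch with error $\varepsilon$ is $\varepsilon$-safe. Second, if independent $\varepsilon_1$-safe and $\varepsilon_2$-safe sketches are concatenated, then any fixed function of their two answers is computed $(\varepsilon_1+\varepsilon_2)$-safely.

\section{Resilient Sketches for Graphs of Low Dispersion}\label{sec:upper}

We first describe two building blocks. We then prove the structural lemma, and use it to obtain the upper bounds in Theorem~\ref{thm:main}.

\subsection{Two Building Blocks}

The first block is the $O(d)$ bound of Naor and Pekel~\cite{NP}. We give a short proof of it in the form that we need.

\begin{lemma}\label{lem:degree}
Let $d\geq1$, and let $H\colon V\times V\to\{0,1\}$ have at most $d$ ones in every row and in every column. Then $H$ has a $1/10$-safe sketch of size $O(d)$ that never errs when $H(x,y)=1$. Its decoder depends only on $d$.
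\end{lemma}

\begin{proof}
Let $q=32$. The label of $x$ is a pair of vectors $u_x,v_x\in\mathbb{F}_q^{2d+1}$. Choose the labeling uniformly among those in which $\langle u_x,v_y\rangle=0$ whenever $H(x,y)=1$. The all-zero labeling shows that there is at least one. The decoder accepts $(x,y)$ if $\langle u_x,v_y\rangle=0$.

Suppose that $H(x,y)=0$, and condition on all vectors other than $u_x$ and $v_y$. No constraint involves both of these vectors. Hence they are independent and uniform in subspaces $U$ and $U'$, each of codimension at most $d$. Since $\dim U>d\ge\dim (U')^\perp$, the vector $u_x$ lies in $(U')^\perp$ with probability at most $1/q$. If it does not, then $\langle u_x,v_y\rangle$ is uniform. So the pair is accepted with probability at most $2/q$.
\end{proof}

The second block replaces shared randomness by private randomness. It is a known argument, combining Newman's sampling~\cite{New} with the row-and-column protocol for equality in the simultaneous messages model~\cite{Amb,NS,BK}. It applies to any task in which each pair of vertices has a set of acceptable answers.

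\begin{lemma}\label{lem:grid}
Consider a sketch of size $s$ and error $\varepsilon$, and a set $P$ of at most $p$ ordered pairs of distinct vertices. Each vertex can be given a distribution over \emph{left messages} and a distribution over \emph{right messages}, of $O(s\sqrt{\log 2p})$ bits each, with the following property. For every $(x,y)\in P$, a left message of $x$ and an independent right message of $y$ are decoded correctly with probability at least $1-\varepsilon-1/100$. The new decoder depends only on the old decoder and on $p$. One-sidedness is preserved.
\end{lemma}

\begin{proof}
Draw independent labelings $\ell_{ij}$ for $i,j\in[t]$. By Hoeffding's inequality, a given pair is decoded wrongly by more than an $\varepsilon+1/100$ fraction of them with probability at most $e^{-t^2/5000}$. This is less than $1/p$ for some $t=O(\sqrt{\log 2p})$. Fix labelings for which it happens to no pair of $P$.

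A left message of $x$ is $(i,\ell_{i1}(x),\ldots,\ell_{it}(x))$ for a uniform $i$. A right message of $y$ is $(j,\ell_{1j}(y),\ldots,\ell_{tj}(y))$ for a uniform $j$. Apply the old decoder to $\ell_{ij}(x)$ and $\ell_{ij}(y)$. The cell $(i,j)$ is uniform, which gives the error bound.
\end{proof}

\subsection{The Structure of Graphs of Low Dispersion}

Low dispersion says that every row of $M$ is close to one of a few representative rows. The difference from the representatives is therefore sparse in each row, but it may be dense in a column. The next lemma shows that there are few such columns.

\begin{lemma}\label{lem:structure}
Let $\kappa(G)\le\kappa$, where $\kappa$ is a positive integer. There are a set $W\subseteq V$ with $|W|\le7\kappa2^{(\kappa+1)^2}$ and a map $a\colon V\to W$ such that the matrix
$$E(x,y)=M(x,y)\oplus M(a(x),y)$$
has at most $\kappa$ ones in every row, and at most $4\kappa$ ones in every column $y\notin W$.
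\end{lemma}

\begin{proof}
Let $A$ be a maximal $(\kappa+1)$-separated set. By the definition of dispersion, $|A|<2^{(\kappa+1)^2}$. By maximality, each $x$ has some $a(x)\in A$ with $\delta(x,a(x))\le\kappa$. This gives the bound on the rows. Call the nonempty sets $a^{-1}(w)$ \emph{clusters}, and let $E_y=\{x: E(x,y)=1\}$.

Call $y$ \emph{dense} if $|E_y\cap B|\ge|B|/4$ for some cluster $B$. The rows in $B$ contain at most $\kappa|B|$ ones, so each cluster accounts for at most $4\kappa$ dense vertices. For a cluster $B$, let $B^\circ$ be the set of its vertices that are not dense. Let $W$ consist of $A$, all dense vertices, and all the sets $B^\circ$ of size less than $2\kappa$. Then $|W|\le(1+4\kappa+2\kappa)|A|\le7\kappa|A|$.

We claim that any two vertices $y,y'$ that are not dense satisfy
\begin{equation}\label{eq:columns}
|E_y\sd E_{y'}|\le\delta(y,y').
\end{equation}
Fix a cluster $B=a^{-1}(w)$, and compare the sets $(E_y\sd E_{y'})\cap B$ and $(N(y)\sd N(y'))\cap B$. If $M(w,y)=M(w,y')$, they are equal. Otherwise they are complements of each other in $B$. The first has fewer than $|B|/2$ elements, because $y$ and $y'$ are not dense, so it is the smaller of the two. Summing over the clusters proves~\eqref{eq:columns}.

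Now let $y\notin W$. Then $y\in B^\circ$ for a cluster $B$ with $|B^\circ|\ge2\kappa$. Any vertex $x$ belongs to at most $\kappa\le|B^\circ|/2$ of the sets $E_{y'}$ with $y'\in B^\circ$. Also $\delta(y,y')\le2\kappa$ for all $y'\in B^\circ$. By~\eqref{eq:columns},
$$|E_y|\cdot\frac{|B^\circ|}{2}\le\sum_{y'\in B^\circ}|E_y\setminus E_{y'}|\le2\kappa|B^\circ|.$$
Hence $|E_y|\le4\kappa$.
\end{proof}

\subsection{The Labeling Scheme}

Let $\kappa=\kappa(\F)<\infty$, and fix $W$ and $a$ as in Lemma~\ref{lem:structure} for every $G\in\F$. We reduce the problem to pairs that have one vertex in $W$.

\begin{definition}[Core Protocol]
A core protocol gives each $w\in W$ a distribution over left messages and each $z\in V$ a distribution over right messages. For all $w\in W$ and $z\ne w$, a decoder common to all of $\F$ must compute $M(w,z)$ from independent samples of these messages, with error at most $1/10$. The \emph{size} of the protocol is the maximum message length.
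\end{definition}

\begin{lemma}\label{lem:combine}
If there is a core protocol of size $b$, then $R(\F)=O(b+\kappa)$.
\end{lemma}

\begin{proof}
Let $H$ be $E$ with the columns in $W$ set to zero. The label of $x$ has the following parts, where every message is sampled independently of everything else:
\begin{enumerate}
\itemsep0em
\item a bit telling whether $x\in W$;
\item a right message of $x$, a left message of $a(x)$, and, if $x\in W$, a left message of $x$;
\item the label of $x$ in the sketch for $H$ from Lemma~\ref{lem:degree}, with $d=4\kappa$.
\end{enumerate}
Consider a pair $(x,y)$. If $y\in W$, the decoder computes $M(y,x)$ from the left message of $y$ and the right message of $x$. If $y\notin W$, then $y\ne a(x)$ and
\begin{equation}\label{eq:decode}
M(x,y)=M(a(x),y)\oplus H(x,y).
\end{equation}
The decoder computes the first term by the core protocol and the second term from part 3. Part 2 uses independent randomness at different vertices, so it is $1/10$-safe. Part 3 is $1/10$-safe and independent of part 2. Hence the sketch is $1/5$-safe.
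\end{proof}

We give two core protocols. The first uses the fact that a family with short sketches has few distinct neighborhoods on $W$.

\begin{lemma}\label{lem:core1}
Suppose that $|W|\le2^\omega$ for all $G\in\F$, where $\omega\ge1$. Then there is a core protocol of size $O(c(\F)^{3/2}\sqrt\omega)$. There is also one of size $O(c_1(\F)^{3/2}\sqrt\omega)$ that never errs on edges.
\end{lemma}

\begin{proof}
Write $c$ for $c(\F)$ in the first case and for $c_1(\F)$ in the second. Choose $Z\subseteq V\setminus W$ containing exactly one vertex for each set that occurs as $N(z)\cap W$ with $z\notin W$. For $z\notin W$, let $z^*\in Z$ be the vertex with the same neighborhood in $W$. For $z\in W$, let $z^*=z$.

To bound $|Z|$, amplify the sketch to error $2^{-\omega-1}$. Its size becomes $s=O(c\omega)$. For each $z\in Z$, with probability at least $1/2$ none of the pairs $(w,z)$ with $w\in W$ is faulty. So in some labeling this holds for at least half of $Z$. These vertices have distinct labels, since their neighborhoods in $W$ are distinct. Thus $|Z|\le2^{s+1}$.

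Let $P$ be the set of pairs of distinct vertices in $W\times(W\cup Z)$, so that $|P|\le2^{O(c\omega)}$. Apply Lemma~\ref{lem:grid} to $P$ and to a sketch of size $O(c)$ and error $1/50$. Let $z$ use the right messages of $z^*$. If $w\in W$ and $z\ne w$, then $(w,z^*)\in P$ and $M(w,z^*)=M(w,z)$. The messages have $O(c\sqrt{c\omega})$ bits, and one-sidedness is preserved.
\end{proof}

\begin{lemma}\label{lem:core2}
There is a core protocol of size $O(c(\F)\kappa+\kappa^2)$. If $\F$ is a single graph, there is one of size $O(\kappa^2)$.
\end{lemma}

\begin{proof}
Number the vertices of $W$ with $O(\kappa^2)$-bit indices. The left message contains the index of $w$, and the right message contains the index of $a(z)$. By the symmetry of $M$,
$$M(w,z)=M(w,a(z))\oplus E(z,w).$$
We compute each term with error at most $1/20$.

For the second term, let $S_z=\{w'\in W:E(z,w')=1\}$, which has at most $\kappa$ elements. The vertex $z$ draws a function $f$ from a universal hash family mapping indices to $[20\kappa]$. It sends $f$, which takes $O(\kappa^2)$ bits, and the indicator vector of $f(S_z)$. The decoder tests whether $f(w)\in f(S_z)$.

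If $\F$ is a single graph, the decoder looks up the first term from the two indices. In general, the first term is $0$ if the indices are equal. Otherwise we compute it by Lemma~\ref{lem:grid}, applied to a sketch of error $1/50$ and to the pairs of distinct vertices of $W$. This takes $O(c(\F)\kappa)$ more bits.
\end{proof}

Lemma~\ref{lem:structure} allows $\omega=O(\kappa^2)$. So Lemmas~\ref{lem:combine}, \ref{lem:core1} and~\ref{lem:core2} prove the upper bounds in parts 1 and 3 of Theorem~\ref{thm:main}.

\subsection{One-Sided Error}

The exclusive or in~\eqref{eq:decode} may cause errors on edges. We avoid them by enlarging $W$ until the corrections only add edges. Let $c_1=c_1(\F)<\infty$. Call a pair $(x,y)$ of distinct vertices a \emph{deletion} if $y\notin W$, $M(a(x),y)=1$ and $M(x,y)=0$.

\begin{claim}
For every cluster $B$, there are at most $12\kappa^22^{c_1}$ deletions $(x,y)$ with $x\in B$.
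\end{claim}

\begin{proof}
Pick these deletions greedily. After picking $(x,y)$, discard every deletion $(x',y')$ with $E(x,y')=1$ or $E(x',y)=1$. By Lemma~\ref{lem:structure}, each step discards at most $8\kappa^2$ deletions, including the one picked. Let $(x_1,y_1),\ldots,(x_m,y_m)$ be the pairs picked. For $i\ne j$ we have $E(x_i,y_j)=0$ and $a(x_i)=a(x_j)$, so $M(x_i,y_j)=M(a(x_j),y_j)=1$.

Take a one-sided sketch of size $c_1$. Some labeling in its support rejects at least $2m/3$ of the pairs $(x_i,y_i)$, and it accepts all pairs $(x_j,y_i)$ with $j\ne i$. The vertices $x_i$ of the rejected pairs therefore have distinct labels. Hence $2m/3\le2^{c_1}$.
\end{proof}

Add the second vertex of every deletion to $W$. Now $|W|\le2^{\omega}$ for some $\omega=O(\kappa^2+c_1)$, the row and column bounds of Lemma~\ref{lem:structure} still hold, and no deletions remain. So for $x\ne y$ and $y\notin W$ we can replace~\eqref{eq:decode} by
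$$M(x,y)=M(a(x),y)\vee H(x,y).$$
Use the scheme of Lemma~\ref{lem:combine} with this rule and with the one-sided core protocol of Lemma~\ref{lem:core1}. Neither component errs when its true value is $1$, so edges are never faulty. The size is $O(c_1^{3/2}\sqrt{\kappa^2+c_1}+\kappa)=O(c_1^2\kappa)$. This proves the upper bound in part 2 of Theorem~\ref{thm:main}.

\section{Size Lower Bound by Matching Histories}\label{sec:lower}

In this section we prove Theorem~\ref{thm:attack}. Taking $\alpha=1/7$ in it gives $R(G)=\Omega(\kappa(G))$. Together with $c\le R\le R_1$ and $c_1\le R_1$, this yields all the lower bounds in Theorem~\ref{thm:main}.

Fix the decoder $\dec$ and the labeling $\ell$. All probabilities below are over the coins of the adversary. We use the parameters
$$k=\lceil6/\alpha\rceil,\qquad\lambda=\lceil4s/\alpha^2\rceil,\qquad r=160k^2\lambda,\qquad Q=2^{20\lambda(s+1)+1},\qquad K=2Q^2,\qquad T=\lambda K.$$
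Note that $r=O(s/\alpha^4)$ and $\log K=O(s^2/\alpha^2)$. So for a large enough constant $C$, the assumption $\kappa=\kappa(G)\ge Cs/\alpha^4$ implies $\kappa>2(r+1)$ and $2^{\kappa^2}\ge krK^3$.

\subsection{The Adversarial Strategy}

\subsubsection{Setup Phase}

The adversary greedily finds a maximal $(r+2)$-separated set $Z$. Every vertex is within $\delta$-distance $r+1$ of a vertex of $Z$, and two vertices of a $\kappa$-separated set cannot be that close to the same vertex. Hence $|Z|\ge2^{\kappa^2}\ge krK^3$.

For every two vertices $x,x'\in Z$, fix $r$ \emph{witnesses} in $(N(x)\sd N(x'))\setminus\{x,x'\}$. Let $X$ be a uniformly random $K$-element subset of $Z$, and let $Y$ be the set of all witnesses of pairs in $X$. Given that a pair lies in $X$, each of its witnesses lies in $X$ with probability at most $K/|Z|$. Therefore
\begin{equation}\label{eq:setup}
\Prob[X\cap Y\ne\emptyset]\le\binom K2\cdot r\cdot\frac K{|Z|}\le\frac1k.
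\end{equation}
If $X$ and $Y$ intersect, the adversary gives up and outputs two vertices of $X$.

From now on assume that they are disjoint. We call the vertices of $X$ \emph{rows} and those of $Y$ \emph{columns}. The analysis uses only that there are $K$ rows and that \emph{any two rows differ on at least $r$ columns}. The number $m=|Y|$ of columns satisfies $r\le m\le rK^2$.

\subsubsection{Query Phase}

Rows are never queried. Each row has a \emph{history}, which is a sequence of elements of $\{0,1\}^s\times\{0,1\}$ and is initially empty. A \emph{class} is the set of all rows with a given history. The adversary goes over the columns in a uniformly random order, and handles a column $y$ as follows.
\begin{enumerate}
\item In each class, it matches as many neighbors of $y$ as possible with non-neighbors of $y$, using some fixed rule. A matched neighbor $x$ and non-neighbor $x'$ form a \emph{challenge} $(x,x',y)$.
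\item It queries $\ell(y)$.
\item It appends $(\ell(y),M(x,y))$ to the history of every row $x$ that was matched in step 1.
\end{enumerate}
Challenges are numbered in the order in which they are formed. Note that the challenges of a column are formed before that column is queried.

\subsubsection{Decision Phase}

In advance, the adversary draws a uniform $J\in[T]$. When the $J$th challenge $(x,x',y)$ is formed, it stops without querying $y$. It outputs $(x,y)$ or $(x',y)$, with probability $1/2$ each. The variant for one-sided error always outputs the non-edge $(x',y)$. If the columns run out first, it outputs two rows.

The output always consists of two distinct unqueried vertices. The number of queries is at most $rK^2=2^{O(s^2/\alpha^2)}$. Since $n\geq|Z|\ge krK^3$, the running time is polynomial in $n$.

\subsection{Analysis of the Strategy}

We analyze the \emph{full run}, in which the query phase continues through all the columns. It is determined by $\ell$ and the order of the columns. We show that many of the pairs in its challenges are faulty, and then that it is likely to form enough challenges.

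\begin{lemma}\label{lem:potential}
Suppose that the full run forms at least $T$ challenges. Among the $2T$ pairs $(x,y),(x',y)$ in the first $T$ challenges, at least a $1/2-\alpha/2$ fraction are faulty. If no edge is faulty, then at least a $1-\alpha/2$ fraction of the $T$ non-edges are faulty.
\end{lemma}

\begin{proof}
Let $\varphi\colon\{0,1\}^2\to[0,2]$ satisfy $\varphi(0,o)+\varphi(1,o)=2$ for both values of $o$. For a history $h=((v_1,\beta_1),\ldots,(v_j,\beta_j))$, define
$$\Psi(h)=2^{-s}\sum_{u\in\{0,1\}^s}\ \prod_{i=1}^j\varphi\bigl(\beta_i,\dec(u,v_i)\bigr).$$
The empty history has $\Psi=1$. If $h_0$ and $h_1$ are obtained from $h$ by appending $(v,0)$ and $(v,1)$, then $\Psi(h_0)+\Psi(h_1)=2\Psi(h)$. Consequently $\Psi(h_0)\Psi(h_1)\le\Psi(h)^2$.

Update the histories one challenge at a time. The challenges of one column involve disjoint pairs of rows, so each update replaces two copies of some history $h$ by such a pair $h_0,h_1$. Thus the product of $\Psi$ over the histories of all rows never exceeds $1$. Stop after $T$ challenges, and in the sum for each row $x$ keep only the term $u=\ell(x)$. This gives
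\begin{equation}\label{eq:product}
\prod_{(x,y)}\varphi\bigl(M(x,y),\dec(\ell(x),\ell(y))\bigr)\le2^{sK},
\end{equation}
where the product is over the $2T$ pairs. Put $\eta=\alpha/2$, and note that $sK=sT/\lambda\le\eta^2T$.

For the first statement, let $\varphi(\beta,o)$ be $1+\eta$ if $\beta=o$ and $1-\eta$ otherwise. Suppose that $T-j$ pairs are faulty, where $j>0$. Then~\eqref{eq:product} reads
$$(1-\eta^2)^T\left(\frac{1+\eta}{1-\eta}\right)^{j}\le2^{sK}.$$
We have $\ln\frac{1+\eta}{1-\eta}\ge2\eta$ and $-\ln(1-\eta^2)\le2\eta^2$. So $2\eta j\le sK+2\eta^2T\le3\eta^2T$. The fraction of faulty pairs is $1/2-j/(2T)\ge1/2-\eta$.

For the second statement, take $\varphi(0,1)=\varphi(1,1)=1$, $\varphi(0,0)=2$ and $\varphi(1,0)=0$. The value $0$ does not occur in~\eqref{eq:product}, because no edge is faulty. So the product equals $2^{j}$, where $j$ is the number of non-edges that are correctly rejected. Hence $j\le sK\le\eta T$.
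\end{proof}

It remains to show that challenges do not run out. Consider the moment after some number of columns have been handled. Let $U$ be the set of remaining columns. For $y\in U$, let $g(y)$ be the number of challenges that would be formed if $y$ came next.

\begin{definition}[Stuck Moment]
The moment is \emph{stuck} if fewer than $T$ challenges have been formed so far and $\sum_{y\in U}g(y)\le rK/40$.
\end{definition}

At a stuck moment, most rows are almost determined on $U$ by their short histories. This alone is no contradiction, because the columns that separate them may have been used up. We therefore compare two different orders.

\begin{lemma}\label{lem:stuck}
Consider two stuck moments, possibly in runs with different orders, with sets $U$ and $U'$ of remaining columns. Then $U\cup U'\ne Y$.
\end{lemma}

\begin{proof}
Consider one stuck moment. The total length of the histories is less than $2T=2\lambda K$. So at most $K/10$ rows have a history longer than $20\lambda$.

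For each class and each $y\in U$, fix a majority value of $M(\cdot,y)$ in the class. Let the \emph{deviation} of a row be the number of columns in $U$ on which it differs from the majority value of its class. The number of rows that differ from their majority value at $y$ is exactly $g(y)$. So the deviations sum to at most $rK/40$, and at most $K/10$ rows have deviation at least $r/4$.

It follows that at least $6K/10>Q^2$ rows have, at both moments, a history of length at most $20\lambda$ and deviation less than $r/4$. There are fewer than $Q$ histories of length at most $20\lambda$. Hence two of these rows are in the same class at both moments. They differ on fewer than $r/2$ columns of $U$ and on fewer than $r/2$ columns of $U'$. As they differ on at least $r$ columns of $Y$, the sets $U$ and $U'$ do not cover $Y$.
\end{proof}

\begin{lemma}\label{lem:many}
With probability at least $1-2/k$, the full run forms at least $T$ challenges.
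\end{lemma}

\begin{proof}
Let $b=\lfloor m/k\rfloor\ge m/(2k)$. Call an order \emph{bad} if the moment after $t$ columns is stuck for some $0\le t<b$. Take any order and its $k$ cyclic shifts by $0,b,\ldots,(k-1)b$ positions. These orders begin with pairwise disjoint sets of $b$ columns. By Lemma~\ref{lem:stuck}, at most one of them is bad. Each shift of a uniform order is uniform, so a uniform order is bad with probability at most $1/k$.

Let $\mathcal{E}$ be the event that the order is not bad and yet fewer than $T$ challenges are formed. For the moment after $t$ columns, let $I_t$ indicate that fewer than $T$ challenges have been formed, let $\Phi_t=\sum_{y\in U}g(y)$, and let $g_t$ be the number of challenges formed by the next column. A column forms at most $K/2$ challenges, so
$$\sum_{t<b}I_tg_t\le T+K/2\le2T.$$
The first $t$ columns determine $I_t$ and $\Phi_t$. Given these columns, the expectation of $g_t$ is $\Phi_t/(m-t)\geq\Phi_t/m$. On $\mathcal E$ we have $I_t=1$ and $\Phi_t>rK/40$ for every $t<b$. Therefore
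$$2T\ge\Exp\left[\sum_{t<b}\frac{I_t\Phi_t}{m}\right]\ge\Prob[\mathcal E]\cdot\frac{b\,rK}{40m}\ge\Prob[\mathcal E]\cdot\frac{rK}{80k}=\Prob[\mathcal E]\cdot2kT.$$
Thus $\Prob[\mathcal E]\le1/k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attack}]
By~\eqref{eq:setup} and Lemma~\ref{lem:many}, with probability at least $1-3/k\ge1-\alpha/2$ the setup succeeds and the full run forms at least $T$ challenges. The index $J$ is independent of the full run. So in this case the adversary stops at a uniformly random one of the first $T$ challenges. By Lemma~\ref{lem:potential}, it wins with probability at least $(1-\alpha/2)(1/2-\alpha/2)\ge1/2-\alpha$. If no edge is faulty, the variant wins with probability at least $(1-\alpha/2)^2\ge1-\alpha$.
\end{proof}

\section{Consequences of the Characterization}\label{sec:consequences}

\subsection{Hereditary Families}

\begin{lemma}\label{lem:bounded}
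For any family $\F$, the following are equivalent: (i) $R(\F)<\infty$; (ii) $\kappa(\F)<\infty$; (iii) $\F$ has structurally bounded degree.
\end{lemma}

The equivalence of (ii) and (iii) is essentially the characterization of near-covered families in~\cite{GHLOR}. It also follows quickly from Lemma~\ref{lem:structure}.

\begin{proof}
Theorem~\ref{thm:attack} shows that (i) implies (ii). Assume (ii), and take $W$ and $a$ from Lemma~\ref{lem:structure} with $\kappa=\kappa(\F)$. There is a core protocol of bounded size, in which $w$ sends its index in $W$ and $z$ sends the indicator vector of $N(z)\cap W$. So Lemma~\ref{lem:combine} gives (i).

To get (iii) from (ii), make each vertex of $W$ a part, and partition the other vertices $x$ according to the pair $(a(x),N(x)\cap W)$. The number of parts is bounded. Each $w\in W$ is adjacent to all or none of any other part, so complementation can isolate the vertices of $W$. Order the remaining parts. For $x$ in the $i$th part and $y$ in the $j$th, the value $M(a(x),y)$ depends only on $i$ and $j$. For $i\le j$, complement this pair of parts if the value is $1$. Every remaining edge $\{x,y\}$ lies outside $W$ and has $E(x,y)=1$ or $E(y,x)=1$. So the maximum degree is at most $5\kappa$.

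Finally, assume (iii) with parameter $k$. Two vertices in the same part have $\delta\le2k+2$. So a $(2k+3)$-separated set has at most $k$ vertices, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
The first case follows from Lemma~\ref{lem:bounded}. In the second case $\kappa(\F)=\infty$. Given $n\ge8$, let $k=\lfloor\sqrt{(\log n)/3}\rfloor$. Some $G\in\F$ has at least $n$ vertices and a $k$-separated set $X$ of size $2^{k^2}$. Keep $X$, and for every two vertices of $X$ keep $k$ vertices on which their neighborhoods differ. These are at most $2^{3k^2}\le n$ vertices. Extend them to a set of exactly $n$ vertices. The induced subgraph is in $\F_n$, and $X$ is $k$-separated in it. Hence $\kappa(\F_n)=\Theta(\sqrt{\log n})$.

The lower bound now follows from Theorem~\ref{thm:main}. For the upper bound, apply Lemma~\ref{lem:grid} to all pairs and to a sketch of error $1/50$, and let each vertex store a left and a right message of its own. The statement about $R_1$ follows from part 2 of Theorem~\ref{thm:main}.
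\end{proof}

\subsection{Sparse Graphs}

For sparse graphs the answer depends only on the degree sequence. Let $h(G)$ be the largest integer $k\ge1$ such that at least $2^{k^2}$ vertices have degree at least $k$, or $1$ if there is none.

\begin{corollary}
For every fixed $p$ and every graph $G$ of arboricity at most $p$, both $R(G)$ and $R_1(G)$ are $\Theta(h(G))$.
\end{corollary}

\begin{proof}
These graphs have one-sided sketches of size depending only on $p$~\cite{Har20,HWZ}. So it suffices to show that $\kappa=\Theta(h)$. In a $\kappa$-separated set, all vertices but one have degree at least $\kappa/2$. This gives $h\ge\lfloor\kappa/2\rfloor$.

Conversely, $G$ contains no $K_{t,t}$ for $t=2p$. We may assume that $h\ge2t$. Among the vertices of degree at least $h$, take a maximal $\lceil h/(2t)\rceil$-separated set $Z$. Assign each such vertex to a vertex of $Z$ at $\delta$-distance less than $h/(2t)$. If $t$ vertices were assigned to the same $z$, they would have at least $h/2\ge t$ common neighbors, which is impossible. So $|Z|\ge2^{h^2}/t\ge2^{\lceil h/(2t)\rceil^2}$, and $\kappa\ge h/(2t)$.
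\end{proof}

\subsection{Sketches for Distances}

The last step in the proof of Theorem~\ref{thm:hereditary} does not depend on the task. By Lemma~\ref{lem:grid}, \emph{any} sketch of size $s$ and error $\varepsilon$ for $n$-vertex graphs can be turned into one of size $O(s\sqrt{\log n})$ with probability of forgery $\varepsilon+1/100$. This includes sketches for exact and approximate distances.

The factor $\sqrt{\log n}$ cannot be avoided, even for telling distance $1$ from distance $\infty$ in forests, where ordinary sketches have constant size. To see this, take $K$ disjoint stars with $r$ leaves each, and run the query and decision phases with the centers as rows and the leaves as columns. Every pair in a challenge is at distance $1$ or $\infty$, and for constant $\alpha$ the forest has $2^{O(s^2)}$ vertices.

For exact thresholds we get the optimal size for each graph. Let $G^p$ be the graph joining distinct vertices that are at distance at most $p$ in $G$. Esperet, Harms and Kupavskii~\cite{EHK} proved that if $\F$ has bounded expansion and $p$ is fixed, then $\{G^p:G\in\F\}$ has adjacency sketches of constant size. Theorem~\ref{thm:main} gives the following.

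\begin{corollary}
Fix $p$ and a family $\F$ of bounded expansion, such as the planar graphs. For every $G\in\F$, the optimal size of a resilient sketch for deciding whether $\mathrm{dist}(x,y)\le p$ is $\Theta(\kappa(G^p))$.
\end{corollary}

\subsection{Rigid Graphs}

A standard counting argument shows that the square in part 3 of Theorem~\ref{thm:main} is needed.

\begin{claim}\label{clm:rigid}
For all large even $n$ there is an $n$-vertex graph $G$ of maximum degree at most $d=\lfloor\log n\rfloor$ with $R(G)\ge c(G)=\Omega(d)$. In particular, $R(G)=\Omega(\kappa(G)^2)$.
\end{claim}

\begin{proof}
Consider the unions of $d$ perfect matchings between two fixed sets of $n/2$ vertices. Each graph arises from at most $d^{dn/2}$ tuples of matchings. So there are at least $((n/2)!)^d/d^{dn/2}=2^{\Omega(dn\log n)}$ such graphs.

Suppose that all of them have $c(G)\le s$, where $s\le(\log n)/2$. Each is then determined by its decoder, which takes $2^{2s}\le n$ bits, and by $O(\log n)$ labelings whose majority is correct on all pairs. This is a description of $O(sn\log n)$ bits, so $s=\Omega(d)$. The last assertion follows from $\kappa(G)^2\le\log n$.
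\end{proof}

\section{Discussion, Conclusions and Open Problems}

Up to a square, there are only two reasons why a family may lack short resilient sketches: it may lack short ordinary sketches, or it may have large dispersion. When ordinary sketches have constant size, dispersion gives the answer up to a constant factor.

\paragraph{The Remaining Gap:}
We do not determine $R(G)$ up to a constant factor when $c(G)$ is unbounded, and dispersion alone cannot do so. Our schemes combine a private-coin simultaneous messages protocol with corrections of bounded degree. Is the best combination of this kind always within a constant factor of optimal? It would also be interesting to know whether $c^{3/2}\kappa$ in Theorem~\ref{thm:main} can be replaced by $c\kappa$.

\paragraph{Few Queries:}
By Theorem~\ref{thm:attack}, resilience against $q$ queries requires $\Omega(\min\{\kappa,\sqrt{\log q}\})$ bits. Does every family with constant-size ordinary sketches admit labels of size $\mathrm{polylog}(q)$ that withstand $q$ queries?

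\paragraph{Promise Problems:}
The structural lemma uses the fact that adjacency is defined for every pair. For promise problems, such as approximate distances, we have a general upper bound and lower bounds from submatrices, but no characterization. Must a promise problem with resilient sketches of size $s$ extend to a graph of dispersion $\mathrm{poly}(s)$?

\end{document}
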